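\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=magenta}
\usepackage[textheight=8.77in, textwidth=6.8in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{FourRemarks}{Four Remarks}
\newtheorem*{example}{Example}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\numberwithin{equation}{section}

\begin{document}
\title[Split primes, twists and class numbers]{Split primes, quadratic twists and class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Ono and Tsai showed that for $\gg X^{\frac12-\varepsilon}$ fundamental discriminants $-X<-D<0$, the $-D$-twist of $y^2=x^3-a$ has a ``suitable'' point of infinite order and $h(-D)$ obeys an effective log-power lower bound. Under the Parity Conjecture these twists may be taken to have rank $\geq 2$. We give a short proof, which obtains the ideal classes from a fixed set of split primes and needs no ideal class pairings, height estimates or character sums. It gives $\gg X^{\frac12}$ discriminants, any prescribed power of $\log D$, and either root number.
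\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{Intro}

Gauss's class number problem asks for lower bounds for the number $h(-D)$ of classes of positive definite binary quadratic forms of discriminant $-D$. Here and below, $-D$ is a negative fundamental discriminant. Siegel's bound $h(-D)\gg_\varepsilon D^{\frac12-\varepsilon}$ \cite{Siegel} is ineffective, and the effective bound of Goldfeld, Gross, Zagier and Oesterl\'e \cite{Goldfeld, GrossZagier, Oesterle} is smaller than $\log D$. The recently announced exclusion of Landau--Siegel zeros \cite{OpenAI} (see also \cite{Banks}) yields an effective bound of Siegel's strength. None of these results is used here.

Griffin and Ono \cite{GO} obtained effective log-power bounds for special $D$ from the ideal class pairings $E(\Q)\times E_{-D}(\Q)\to\CL(-D)$ of Buell, Call and Soleng. Griffin, Ono and Tsai \cite{GOT} then counted such $D$ for the elliptic curves and twists
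\[
E=E^{(a)}:\ y^2=x^3-a,\qquad\qquad E_{-D}:\ -D\cdot\left(\frac y2\right)^2=x^3-a,
\]
where $a$ is a positive integer. Blum, Choi, Hoey, Iskander, Lakein and Martinez \cite{Blum} proved a related theorem for general curves, also by mapping $E(\Q)$ to class groups.

We recall the terminology of \cite{GOT}. Points of $E_{-D}(\Q)$ are written $Q=\left(\frac u{w^2},\frac v{w^3}\right)$ with $u,v,w\in\Z$. As in Section~2.1 of \cite{GOT}, the fractions need not be reduced, but $\gcd(u^3,v^2,w^6)$ must be free of sixth powers. The point $Q$ is {\it suitable} if $uv\neq0$ and
\begin{equation}\label{suitable}
K(E)\cdot(|u|+w^2)<D<\frac{(|u|+w^2)^2\max(|u|,w^2)^2}{v^4},
\end{equation}
where\footnote{Here $\delta(E)=\frac12h_W(j(E))+\frac13h_W(\Delta(E))+\frac{20}3$, with $h_W$ the Weil height, and $d(E)$ is the largest value of $2\widehat h(\sum\delta_iP_i)$ for $\delta_i\in\{0,\pm1\}$, with $\widehat h$ the canonical height and $\{P_i\}$ a fixed basis of $E(\Q)$ modulo torsion.} $K(E):=\exp(\delta(E)+d(E))$. The set $\mathfrak S(E)$ consists of those $-D$ for which $E_{-D}(\Q)$ contains a suitable point of infinite order. In terms of the rank $r$ and the regulator $R_\Q(E)$, put
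\[
c(E):=\frac{|E_{\tor}(\Q)|}{2^{r+1}\sqrt{R_\Q(E)}}\cdot\frac{\pi^{\frac r2}}{\Gamma\left(\frac r2+1\right)}.
\]
All we need to know about $K(E)$ and $c(E)$ is that they do not depend on $D$. Finally, $W(\cdot)\in\{\pm1\}$ denotes the root number of an elliptic curve over $\Q$. The Parity Conjecture says that it is $+1$ exactly when the rank is even.

Our purpose is to give a simple proof of the main theorem of \cite{GOT}.

\begin{theorem}[Theorem 1.2 of \cite{GOT}]\label{MainTheorem}
Let $r$ be the rank of $E^{(a)}(\Q)$, and let $\varepsilon>0$. As $X\to+\infty$,
\[
\#\left\{-X<-D<0\ :\ -D\in\mathfrak S(E^{(a)})\ \text{\rm and}\ h(-D)>\frac{c(E^{(a)})}5\cdot\frac{(\log D)^{\frac r2}}{\log\log D}\right\}\gg_{a,\varepsilon}X^{\frac12-\varepsilon}.
\]
Under the Parity Conjecture, the same holds with the added condition that $E^{(a)}_{-D}(\Q)$ has rank $\geq2$.
\end{theorem}

The theorem allows us to choose the discriminants, and a fixed congruence condition on $D$ costs only a constant factor in the count. One such condition can force any given number of primes to split in $\Q(\sqrt{-D})$, and each of them contributes a factor $\log D$ to the lower bound for $h(-D)$. The same condition can also fix the root number. This leads to a stronger statement, in which the rank of $E$ plays no role.

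\begin{theorem}\label{Stronger}
Let $a$ and $k$ be positive integers, and let $\sigma\in\{\pm1\}$. As $X\to+\infty$,
\[
\#\left\{-X<-D<0\ :\ -D\in\mathfrak S(E^{(a)}),\ \ W(E^{(a)}_{-D})=\sigma\ \text{\rm and}\ h(-D)>(\log D)^k\right\}\gg_{a,k}X^{\frac12}.
\]
\end{theorem}

\begin{FourRemarks}\ \

\noindent
(1) Every constant in the proof is effective. We quote only textbook facts: the reduction theory of forms, the infinitude of primes $\equiv1\pmod 3$, Chebyshev's bound for $\pi(x)$, the divisor bound, the Nagell--Lutz theorem, and the behavior of root numbers under twists and isogenies.

\smallskip\noindent
(2) Counting reduced forms built from small split primes is classical (for example, see Lemma~3 of \cite{Watkins}). The family of discriminants $aw^6-u^3$ comes from \cite{GOT}. Gouv\^ea and Mazur \cite{GouveaMazur} introduced the strategy of sieving for square-free values in a progression that fixes the root number, and our treatment of large primes adapts the lattice argument of Greaves \cite{Greaves} for binary forms. For counts of twists by rank alone, the exponent $\frac12$ without $\varepsilon$ follows from work of Stewart and Top \cite{StewartTop} (see Section~5 of \cite{RubinSilverberg}). Our contribution is to show that these ideas, in a very elementary form, suffice for Theorem~\ref{MainTheorem}.

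\smallskip\noindent
(3) If the conductor of $E$ is a square, then (\ref{twistsign}) below gives $W(E_{-D})=-W(E)$ for every $D$ prime to it. Such $D$, which are the ones used in \cite{GOT}, therefore do not always supply the sign $+1$, and the parity statement of \cite{Blum} excludes square conductors. We reach both signs for every $a$ by allowing $3\mid D$ and using a $3$-isogeny.

\smallskip\noindent
(4) Theorem~1.1 of \cite{GOT}, from which Theorem~\ref{MainTheorem} above was originally deduced, is an inequality for each individual $D$ with a suitable point. We neither use it nor reprove it.
\end{FourRemarks}

\begin{example}
For the rank $3$ curve $E^{(174)}$, the bound in \cite{GOT} is $h(-D)>\frac1{130}(\log D)^{\frac32}/\log\log D$. With the two primes $7$ and $13$, our construction gives the square-free numbers $D=m^3+174(Ln)^6$, where $L=380016$, $m,n\geq1$ and $m\equiv-1\pmod L$. There are $\gg X^{\frac12}$ of them below $X$. Each satisfies $h(-D)\geq\frac1{82}(\log(D/4))^2$, and all but finitely many have $-D\in\mathfrak S(E^{(174)})$.
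\end{example}

Section~\ref{Forms} contains the class number bound, and Section~\ref{Diophantine} counts the square-free values of $m^3+bn^6$. The two are combined in Section~\ref{Proofs} to prove both theorems.

\section{Split primes and reduced forms}\label{Forms}

A positive definite form $Ax^2+Bxy+Cy^2$ with $-A<B\leq A<C$ is reduced, and distinct reduced forms are $\mathrm{SL}_2(\Z)$-inequivalent (see Theorem~2.8 of \cite{Cox}). This gives the following bound.

\begin{lemma}\label{split}
Suppose that $D>4$, and that $\ell_1,\dots,\ell_j$ are distinct odd primes with $\leg{-D}{\ell_i}=1$ for each $i$. If $P:=\ell_1\cdots\ell_j$, then
\[
h(-D)\geq\left(\frac{\log(D/4)}{2\log P}\right)^j.
\]
\end{lemma}

\begin{proof}
Put $t:=\log(D/4)/(2\log P)$, so that $P^t=\sqrt D/2$. There are at least $t^j$ integers $A=\ell_1^{\nu_1}\cdots\ell_j^{\nu_j}$ with $0\leq\nu_i<t$, and each is less than $\sqrt D/2$. By Hensel's Lemma and the Chinese Remainder Theorem, $B^2\equiv-D\pmod{4A}$ is solvable. Shifting $B$ by a multiple of $2A$, we may assume that $-A<B\leq A$. Then $C:=(B^2+D)/(4A)\geq D/(4A)>A$. Hence each $A$ is the leading coefficient of a reduced form of discriminant $-D$.
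\end{proof}

\section{An auxiliary square-free count}\label{Diophantine}

In this section, $L$ is a positive multiple of $6$, $b$ is a positive integer with the same prime factors as $L$, and $s\in\{\pm1\}$. Implied constants may depend on $L$ and $b$. For positive integers $N$, let
\[
\mathcal B(N):=\{(m,n)\in\Z^2\ :\ 1\leq m\leq LN^2,\ \ m\equiv s\ (\mathrm{mod}\ L),\ \ 1\leq n\leq N\}.
\]

\begin{theorem}\label{squarefree}
If $N$ is sufficiently large, then $F(m,n):=m^3+bn^6$ takes at least $N^3/3$ distinct square-free values on $\mathcal B(N)$.
\end{theorem}

\begin{proof}
The set $\mathcal B(N)$ has $N^3$ elements, and on it $0<F\leq(L^3+b)N^6$. Both $m$ and $F(m,n)$ are prime to $L$, so throughout the proof $p$ denotes a prime not dividing $L$. We have
\[
\sum_p\frac1{p^2}\leq\frac1{4\cdot6}+\frac1{6\cdot8}+\frac1{8\cdot10}+\cdots=\frac18.
\]
We discard three kinds of pairs.

\smallskip\noindent
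{\it Pairs with a common factor.} A prime $p\leq N$ divides both $m$ and $n$ for at most $\frac Np\left(\frac{N^2}p+1\right)\leq\frac{2N^3}{p^2}$ pairs. Hence at most $N^3/4$ pairs have $\gcd(m,n)>1$.

\smallskip\noindent
{\it Coprime pairs whose value is not square-free.} Let $R_p$ be the number of coprime pairs with $p^2\mid F(m,n)$. Such a pair has $p\nmid n$, and so
\[
m\equiv\theta n^2\pmod{p^2},\qquad\text{where}\quad\theta^3\equiv-b\pmod{p^2}.
\]
Since $p\nmid3b$, Hensel's Lemma leaves at most three choices for $\theta$ modulo $p^2$. Given $\theta$ and $n$, there are at most $N^2/p^2+1$ choices for $m$. Therefore,
\begin{equation}\label{smallp}
R_p\leq\frac{3N^3}{p^2}+3N.
\end{equation}
Now suppose that $p>LN^2$. If two coprime pairs $(m,n)$ and $(m_1,n_1)$ have the same $\theta$, then $mn_1^2\equiv m_1n^2\pmod{p^2}$. Both sides lie between $1$ and $LN^4<p^2$, so they are equal. The reduced fractions $m/n^2$ and $m_1/n_1^2$ thus agree, and so do the pairs. Hence
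\begin{equation}\label{largep}
R_p\leq3\qquad\text{for } p>LN^2.
\end{equation}
Moreover, $R_p=0$ once $p^2>(L^3+b)N^6$. By (\ref{smallp}), (\ref{largep}) and Chebyshev's bound $\pi(x)\ll x/\log x$,
\[
\sum_pR_p\leq\frac38N^3+3N\pi(LN^2)+3\pi\left(\sqrt{L^3+b}\cdot N^3\right)=\frac38N^3+O\left(\frac{N^3}{\log N}\right).
\]

\smallskip\noindent
{\it Pairs that share their value with another pair.} If distinct pairs satisfy $F(m,n)=F(m_1,n_1)$, then $n\neq n_1$, and $g:=m-m_1$ satisfies
\[
g\cdot(3m^2-3gm+g^2)=b(n_1^6-n^6)\neq0.
\]
A nonzero integer $M$ has $O(|M|^{\frac1{12}})$ divisors, so $n$ and $n_1$ leave $O(N^{\frac12})$ choices for $g$. Each $g$ leaves at most two choices for $m$. Hence there are $O(N^{\frac52})$ pairs of this kind.

\smallskip
At least $\frac38N^3-O(N^3/\log N)$ pairs remain, and their values are square-free and distinct.
\end{proof}

\section{Proof of Theorems~\ref{MainTheorem} and \ref{Stronger}}\label{Proofs}

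We need two standard facts about root numbers. Let $N_E$ be the conductor of $E=E^{(a)}$; its prime factors divide $6a$. First, let $D_0$ be a fundamental discriminant of either sign that is prime to $N_E$, and let $\chi_{D_0}$ be its Kronecker character. Then the twist $E_{D_0}$, which has the model $y^2=x^3-aD_0^3$, satisfies
\begin{equation}\label{twistsign}
W(E_{D_0})=\chi_{D_0}(-N_E)\cdot W(E)
\end{equation}
(see \cite{GouveaMazur}, or the proof of Theorem~5.1 of \cite{RubinSilverberg}). Second, for every nonzero integer $q$, the map
\[
(x,y)\longmapsto\left(\frac{x^3+4q}{x^2},\ \frac{y(x^3-8q)}{x^3}\right)
\]
is a rational isogeny from $y^2=x^3+q$ to $y^2=x^3-27q$. Isogenous curves have the same $L$-function, so the choice $q=-aD_0^3$ gives
\begin{equation}\label{isogeny}
W(E_{-3D_0})=W(E_{D_0}).
\end{equation}

We now define the discriminants. Fix $k\geq1$ and distinct primes $\ell_1,\dots,\ell_{k+1}\equiv1\pmod3$, and let $P$ be their product. Given $s\in\{\pm1\}$, put
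\begin{equation}\label{parameters}
L:=24aP,\qquad e:=\begin{cases}1&\text{if } s=-1,\\ 3&\text{if } s=1,\end{cases}\qquad b:=ae^3L^6.
\end{equation}
These $L$ and $b$ meet the requirements of Section~\ref{Diophantine}.

\begin{lemma}\label{family}
Suppose that $m$ and $n$ are positive integers, that $m\equiv s\pmod L$, and that $F(m,n)=m^3+bn^6$ is square-free. If $D:=eF(m,n)$, then the following hold.
\begin{enumerate}
\item The integer $-D$ is a fundamental discriminant, and $\leg{-D}{\ell_i}=1$ for each $i$.
\item We have $W(E_{-D})=s\cdot W(E)$.
\item If $D$ is sufficiently large in terms of $E$, then $-D\in\mathfrak S(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer $D_0:=sF(m,n)\neq1$ is square-free, has sign $s$, and is congruent to $1$ modulo $L$. In particular, it is a fundamental discriminant prime to $6a$. We have $-D=D_0$ if $s=-1$, and $-D=-3D_0$ if $s=1$.

In both cases $-D$ is square-free and congruent to $1$ modulo $4$. Modulo $\ell_i$ it is $1$ or $-3$, and both are nonzero squares because $\ell_i\equiv1\pmod3$. This proves (1).

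Since $D_0\equiv1\pmod{24a}$, we have $\chi_{D_0}(p)=1$ for every prime $p\mid6a$. Hence $\chi_{D_0}(-N_E)=\chi_{D_0}(-1)=s$, and (2) follows from (\ref{twistsign}) and (\ref{isogeny}).

For (3), let $(u,v,w):=(-em,\,2e,\,eLn)$. Then $uv\neq0$, the number $v^2\in\{4,36\}$ is free of sixth powers, and
\begin{equation}\label{point}
u^3-aw^6=-e^3F(m,n)=-D\cdot(v/2)^2.
\end{equation}
Thus $Q:=\left(\frac u{w^2},\frac v{w^3}\right)$ lies in $E_{-D}(\Q)$. The map $(x,y)\mapsto(-Dx,D^2y/2)$ identifies $E_{-D}$ with $y^2=x^3+aD^3$, whose nonzero rational torsion points have integer coordinates by the Nagell--Lutz theorem. The image of $Q$ has first coordinate $-Du/w^2$, which is not an integer since $Du$ is odd and $w$ is even. So $Q$ has infinite order.

Finally, put $H:=\max(|u|,w^2)$. As $u<0$ and $2\leq v\leq6$, equation (\ref{point}) gives
\[
H^3/9\leq D\leq(1+a)H^3.
\]
The left side of (\ref{suitable}) is at most $2K(E)H$, and the right side is at least $H^4/6^4$. Therefore $Q$ is suitable when $H$ is large, and this is the case when $D$ is large.
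\end{proof}

\begin{proof}[Proof of Theorem~\ref{Stronger}]
Take $s:=\sigma\cdot W(E)$ in (\ref{parameters}), and let $N$ be the largest integer with $3(L^3+b)N^6<X$. For large $X$, Theorem~\ref{squarefree} supplies at least $N^3/3\gg_{a,k}X^{\frac12}$ distinct integers $D=eF(m,n)<X$ to which Lemma~\ref{family} applies. For each of them, $-D$ is fundamental, $W(E_{-D})=\sigma$, and Lemma~\ref{split} gives
\[
h(-D)\geq\left(\frac{\log(D/4)}{2\log P}\right)^{k+1}.
\]
Apart from $O_{a,k}(1)$ small values of $D$, the right side exceeds $(\log D)^k$ and $-D\in\mathfrak S(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Apply Theorem~\ref{Stronger} with $k=r+1$ and $\sigma=1$. For all large $D$ we have
\[
(\log D)^{r+1}>\frac{c(E)}5\cdot\frac{(\log D)^{\frac r2}}{\log\log D},
\]
which gives the first assertion. Every twist counted has positive rank and root number $+1$. Under the Parity Conjecture its rank is even, and hence at least $2$.
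\end{proof}

\end{document}
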